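\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, hyperref}
\usepackage[margin=1.3in]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ov}{\overline}
\newcommand{\mc}{\mathcal}
\newcommand{\md}{\,\mathrm{d}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Sharper bounds for the lowest zero of a Dirichlet $L$-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11M06, 11M26, 11L40}
\keywords{Dirichlet $L$-functions, low-lying zeros, explicit formula, large sieve}

\begin{abstract}
Under the generalized Riemann hypothesis, Zhao showed that a Dirichlet $L$-function of conductor $q$ has a zero of height at most $\frac{\pi}{2}(\log\log q-C-o(1))^{-1}$ with $C=1+\log 4=2.386\ldots$. We lower $C$ to a constant $C_*\in(1.9929,2)$ and prove that $C_*$ is the exact limit of the positivity technique. We then reduce the leading constant $\pi/2$ itself, for every primitive character to every modulus outside a power-saving exceptional set. Both improvements also hold for the order of vanishing at the central point and for the lowest non-real zero.
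\end{abstract}

\maketitle

\section{Introduction and statement of results}

This paper asks how far from the real axis the first zero of a Dirichlet $L$-function can lie. Let $\chi$ be a primitive character of conductor $q>1$, and let $\gamma$ run over the ordinates of the non-trivial zeros of $L(s,\chi)$, with multiplicity. In the notation of \cite{Zhao}, put
\[
|\gamma_\chi|=\min|\gamma|,\qquad |\wt{\gamma_\chi}|=\min_{\gamma\neq0}|\gamma|,\qquad n_\chi=\operatorname*{ord}_{s=1/2}L(s,\chi).
\]
By GRH we mean the Riemann hypothesis for all Dirichlet $L$-functions.

\subsection{Individual Dirichlet \texorpdfstring{$L$}{L}-functions}
Unconditionally, $|\gamma_\chi|\ll 1/\log\log\log q$ by a theorem of Siegel \cite{Sie}. On GRH, Omar \cite{Oma} obtained $|\wt{\gamma_\chi}|\ll1/\log\log q$ and $n_\chi\ll\log q/\log\log q$. His tool was the positivity technique, in which the explicit formula is applied to a test function whose transform has a prescribed sign. The best known leading constants come from the work of Carneiro, Chandee and Milinovich \cite{CCM}, which builds on that of Goldston and Gonek \cite{GG}. The sharpest known estimates are due to Zhao \cite[Theorems 1--3]{Zhao}, whose main result is that on GRH
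\begin{equation}\label{Zhao}
|\gamma_\chi|\leq\frac{\pi}{2\log\log q}+\frac{\pi(1+\log4)}{2(\log\log q)^2}+O\left(\frac1{(\log\log q)^3}\right).
\end{equation}
The number $1+\log4$ enters in the same way into the bounds of \cite{Zhao} for $n_\chi$, for $|\wt{\gamma_\chi}|$, and for the number of zeros up to a height slightly above \eqref{Zhao}. It also appears in the bound of Carneiro and Milinovich \cite{CM} for $\log|\zeta(\frac12+it)|$.

\subsection{Almost all moduli}
Most characters to a given modulus have a much lower zero than \eqref{Zhao} guarantees; see \cite{HuRu} and \cite[Theorem 7]{Zhao}. It is a different matter to treat \emph{every} character to a typical modulus. To reduce the constant $\pi/2$ one needs cancellation in character sums over the primes up to $(\log q)^A$ for some $A>2$, beyond what GRH supplies. The classical way to bound the number of exceptions, which goes back to Linnik \cite{Lin}, is the large sieve; see Bellotti \cite{Bel} for a recent use at the exponent $2$. Applied to a high power of our prime sum, it allows $Q^{2-2/A+o(1)}$ exceptional characters of conductor about $Q$. For $A>2$ this exceeds the number of moduli, so it gives no information.

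\subsection{Statement of results}
We write $\wh F(t)=\int_\R F(x)e^{itx}\md x$ and $u_\pm=\max(\pm u,0)$. For real $\psi\in C_c^\infty(\R)$ set
\[
A(\psi)=\int_\R|u_-+\psi(u)|\,e^{u/2}\md u,\qquad
B(\psi)=\frac1{2\pi}\int_\R\frac{|1-t^2\wh\psi(t)|-1}{t^2}\md t,
\]
and define
\begin{equation}\label{def C}
C_*=\inf_\psi\big\{1+\log A(\psi)+B(\psi)\big\}.
\end{equation}
The choice $\psi=0$ gives $1+\log4=2.386\ldots$. We show in Lemma~\ref{lemma constant} that
\[
1.9929<C_*<2.
\]

\begin{theorem}\label{thm lowest}
Assume GRH. As $q\to\infty$, uniformly in $\chi$,
\[
|\gamma_\chi|\leq\frac{\pi}{2\log\log q}+\frac{\pi(C_*+o(1))}{2(\log\log q)^2}.
\]
More precisely, for each fixed $C>C_*$,
\[
\#\left\{\gamma:|\gamma|\leq\frac{\pi}{2\log\log q}+\frac{\pi C}{2(\log\log q)^2}\right\}\geq\left(\frac{\pi^2}8(C-C_*)+o(1)\right)\frac{\log q}{(\log\log q)^2}.
\]
\end{theorem}

\begin{theorem}\label{thm order}
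Assume GRH. As $q\to\infty$, uniformly in $\chi$,
\[
n_\chi\leq\frac{\log q}{2\log\log q}+\frac{(C_*+o(1))\log q}{2(\log\log q)^2},\qquad
|\wt{\gamma_\chi}|\leq\frac{\pi}{\log\log q}+\frac{\pi(C_*+o(1))}{(\log\log q)^2}.
\]
\end{theorem}

In particular, for large $q$ all three upper bounds hold with $2$ in place of $C_*+o(1)$.

The positivity technique detects a zero of height less than $\tau$ by means of a function $F$ such that $\wh F(t)\leq0$ for $|t|\geq\tau$ and $F(0)\log q$ exceeds the trivial bound for the prime sum. With the primes replaced by their density, that bound is $2\int_0^\infty|F(x)|e^{x/2}\md x$. In this sense $C_*$ is optimal. (Admissible functions are defined in \S\ref{sec explicit}.)

\begin{theorem}\label{thm limit}
Let $C<C_*$, and let $\mc L$ be sufficiently large in terms of $C$. If $F$ is admissible and $\wh F(t)\leq0$ for $|t|\geq\frac\pi2(\log\mc L-C)^{-1}$, then
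\[
\mc L\,F(0)\leq2\int_0^\infty|F(x)|e^{x/2}\md x.
\]
\end{theorem}

Our last theorem passes this limit for almost all moduli, and does so in the leading term.

\begin{theorem}\label{thm almost all}
Assume GRH, and put $\varkappa=\frac12-\frac1{2000}$. There is an $\eta>0$ such that for all but $O(X^{1-\eta})$ integers $q\leq X$, every primitive character $\chi$ modulo $q$ satisfies
\[
|\gamma_\chi|\leq\frac{\varkappa\pi}{\log\log q},\qquad
|\wt{\gamma_\chi}|\leq\frac{2\varkappa\pi}{\log\log q},\qquad
n_\chi\leq\frac{\varkappa\log q}{\log\log q}.
\]
\end{theorem}

The saving $\frac1{2000}$ has not been optimized. One expects $|\gamma_\chi|=o(1/\log\log q)$ without exceptions, but we do not reduce the constant $\pi/2$ for every modulus. Any proof that does so must fail over $\mathbb F_p[X]$, where $\pi/2$ cannot be reduced (Remark~\ref{rem function field}).

\section{Preliminaries and lemmas}

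\subsection{Weil's explicit formula}\label{sec explicit}
Call $F:\R\to\R$ \emph{admissible} if it is even, compactly supported, and the integral of a function of bounded variation. Then $\wh F(t)\ll(1+|t|)^{-2}$ in every horizontal strip. On GRH, the explicit formula \cite[Theorem 5.12]{IK} gives, for real $|t_0|\leq1$,
\begin{multline}\label{explicit}
\sum_\gamma\wh F(\gamma-t_0)=F(0)\log q-2\sum_{n}\frac{\Lambda(n)}{\sqrt n}F(\log n)\Re\big(\chi(n)n^{-it_0}\big)\\
+O\Big(\sup_{t\in\R}\,(1+t^2)|\wh F(t)|\Big).
\end{multline}
The error term accounts for the gamma factor. Our test functions will depend on a parameter $T\asymp\log\log q$, and for all of them this error is $O(T^2)$.

\subsection{Overview of the arguments}
The test functions in \cite{Zhao} are supported on $[-T,T]$ with $T$ close to $2\log\log q$, and they vanish linearly at the endpoints. Almost all of the prime sum comes from $\log n=T+O(1)$. We alter the test function there by a fixed profile $\psi$, and restore the sign of the transform by a correction near the origin. The quantity $A(\psi)$ measures the new prime sum, and $B(\psi)$ is the cost of the correction. Related extremal problems with an exponential weight were introduced in \cite{CMS}.

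Theorem~\ref{thm limit} is proved by duality, in the spirit of Oesterl\'e's treatment of the explicit formula for curves \cite{Serre}. We construct a positive measure that has a gap of the required length and obeys the same constraints as the zeros.

For Theorem~\ref{thm almost all}, suppose that many moduli $q$ carry a character $\chi_q$ that is biased on the small primes. Then for many pairs $(q,r)$ both $\chi_q\chi_r$ and $\chi_q\ov{\chi_r}$ are biased. Poisson summation lets us trade these two biases for the factors $\chi_q(r)\chi_r(q)$ and $\chi_q(r)\ov{\chi_r}(q)$ of the corresponding Gauss sums. Their product is $\chi_q^2(r)$, which cancels in bilinear sums unless the characters are essentially quadratic. That case is covered by Heath-Brown's large sieve \cite{HB}, in whose proof Poisson summation is also applied to an expanded square. The idea of forcing a one-sided factor $\chi_q^2(r)$, with quadratic characters treated separately, is borrowed from the preprint \cite{OAI} on Ostmann's problem. We use no result from that preprint.

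\subsection{Lemmas}
Let $\mc W$ be the space of real $\psi$ such that $\psi(u)$, $\psi(u)e^{u/2}$ and $\wh\psi$ are integrable, with the norm $\|\psi e^{u/2}\|_1+\|\wh\psi\|_1$. Smooth truncation and mollification show that $C_c^\infty(\R)$ is dense in $\mc W$. Since $A$ and $B$ are Lipschitz on $\mc W$, we may use any $\psi\in\mc W$ in \eqref{def C}.

If $b$ is real with $b(u)\ll e^{u/2}$, and $f$ is bounded with $f(-t)=\ov{f(t)}$, we write $f=\wh b$ when
\begin{equation}\label{pairing}
\int_\R\psi b=\frac1{2\pi}\int_\R\wh\psi\,\ov f
\end{equation}
for all $\psi\in C_c^\infty(\R)$, and hence for all $\psi\in\mc W+i\mc W$. In that case we put
\[
V(b)=\int_\R u_-b(u)\md u-\frac1{2\pi}\int_\R\frac{1-\Re\wh b(t)}{t^2}\md t .
\]

\begin{lemma}\label{lemma constant}
We have $1.9929\ldots=\frac12(\gamma_E+\log2\pi+\frac\pi2)\leq C_*<2$, where $\gamma_E$ is Euler's constant.
\end{lemma}

\begin{proof}
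For the upper bound, let $c=1+\epsilon$ with $\epsilon>0$ small, and put
\[
\phi(u)=(1-ce^{u/2})\one_{u<0},\qquad\psi(u)=(\phi*\phi)(u-4c)-u_-.
\]
For $v\geq0$ we have $(\phi*\phi)(-2v)=2y(v)$, where $y(v)=v-2c+(2c+c^2v)e^{-v}$. Thus $\psi$ vanishes for $u>4c$ and decays exponentially as $u\to-\infty$. Taking the Fourier transform of $\psi''$ gives
\[
|1-t^2\wh\psi(t)|=\left|1-c+\frac c{1+2it}\right|^2=\frac{1+4\epsilon^2t^2}{1+4t^2}.
\]
Hence $\psi\in\mc W$ and $B(\psi)=\epsilon^2-1$. Next,
\[
y(v)=\big(v-2+(2+v)e^{-v}\big)-2\epsilon\big(1-(1+v)e^{-v}\big)+\epsilon^2ve^{-v}.
\]
The first bracket is $\gg\min(v^3,1)$ and the second is at most $\min(v^2,1)$. So $y(v)$ is negative only when $v\ll\epsilon$, and there $y(v)\ll\epsilon^3$. Since $4\int_0^\infty y(v)e^{-v}\md v=(1-\epsilon)^2$,
\[
A(\psi)=4e^{2c}\int_0^\infty|y(v)|e^{-v}\md v=e^{2c}\big((1-\epsilon)^2+O(\epsilon^4)\big).
\]
It follows that $C_*\leq2-\frac23\epsilon^3+O(\epsilon^4)<2$.

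For the lower bound, let $a$ be real and take $b(u)=e^{(u+a)/2}\cos(\frac\pi2e^{u+a})$. We claim that
\[
\wh b(t)=e^{-iat}\Big(\frac2\pi\Big)^{\frac12+it}\Gamma\big(\tfrac12+it\big)\cos\big(\tfrac\pi2(\tfrac12+it)\big),\qquad V(b)=\tfrac i2\,\wh b\,'(0).
\]
Note that the stated function has modulus $1$ and equals $1$ at $t=0$. The damped functions $b_\epsilon(u)=b(u)\exp(-\epsilon e^{u+a})$ have transforms $\frac12e^{-iat}\Gamma(\frac12+it)\sum_\pm(\epsilon\pm\frac{i\pi}2)^{-1/2-it}$. These are uniformly bounded on $\R$, and as $\epsilon\to0$ they converge to the stated function locally uniformly in $|\operatorname{Im}t|<\frac12$. Also, because $\int_\R(1-\cos ut)t^{-2}\md t=\pi|u|$,
\[
\int_\R u_-b_\epsilon-\frac1{2\pi}\int_\R\frac{\wh{b_\epsilon}(0)-\Re\wh{b_\epsilon}(t)}{t^2}\md t=-\frac12\int_\R ub_\epsilon=\frac i2\,\wh{b_\epsilon}{}'(0).
\]
The claim follows by dominated convergence, and it gives $V(b)=\frac12(a+\gamma_E+\log2\pi+\frac\pi2)$. Now for any $\psi$ we have $e^{a/2}A(\psi)\geq\int(u_-+\psi)b$ and $|1-t^2\wh\psi|\geq\Re\big((1-t^2\wh\psi)\ov{\wh b}\,\big)$. By \eqref{pairing}, these imply $e^{a/2}A(\psi)+B(\psi)\geq V(b)$. Choose $a=-2\log A(\psi)$.
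\end{proof}

We turn to the test functions. Let $c$ be a fixed real number and let $T$ be large. Put $h=\pi/T$ and $\tau=\pi/(T-2c)$, and define
\[
F_0(x)=\left\{\frac{\sin h|x|}{2h}+\frac{\tau^2-h^2}{4h^2}\left((T-|x|)\cos hx+\frac{\sin h|x|}h\right)\right\}\one_{|x|\leq T}
\]
and $H_0(x)=\frac12(T-|x|)_+$. For $c>0$ these are the functions used in \cite{Oma,Zhao}, up to normalization. One computes that $F_0(0)=c+O(1/T)$ and
\begin{equation}\label{transforms}
\wh{F_0}(t)=\frac{(\tau^2-t^2)(1+\cos Tt)}{(h^2-t^2)^2},\qquad\wh{H_0}(t)=\frac{1-\cos Tt}{t^2}.
\end{equation}

\begin{lemma}\label{lemma test}
Fix $c\in\R$, $\epsilon>0$ and a real $\psi\in C_c^\infty(\R)$. For large $T$ there are admissible functions $F$ and $H$ such that:
\begin{enumerate}
\item[(a)] $F(0)\geq c-B(\psi)-3\epsilon$, $\wh F(t)\leq0$ for $|t|\geq\tau$, and $\wh F(t)\leq2T^2/\pi^2+O(T)$ for all $t$;
\item[(b)] $H(0)\leq T/2+B(\psi)+3\epsilon$, $\wh H\geq0$, and $\wh H(0)=T^2/2+O(1)$;
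\item[(c)] for $G\in\{F,H\}$ we have $(1+t^2)\wh G(t)\ll T^2$ and
\[
2\sum_n\frac{\Lambda(n)}{\sqrt n}|G(\log n)|=(A(\psi)+o(1))e^{T/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The function $m(t)=(|1-t^2\wh\psi(t)|-1)/t^2$ is even, continuous and rapidly decreasing, with $m(0)=-\wh\psi(0)$. The transform of $M_0(x)=(1-|x|)_+^2$ is $4(t-\sin t)/t^3\asymp(1+t^2)^{-1}$. Transforms of functions in $C_c^\infty$ are dense in the Schwartz space, so there is a real even $M_1\in C_c^\infty$ with $|\wh{M_1}-m|<\epsilon\wh{M_0}$. Then $M=M_1+\epsilon M_0$ satisfies $\wh M>m$ everywhere and $M(0)\leq B(\psi)+2\epsilon$. For $|\omega|=1$ and $t\neq0$ we deduce that
\begin{equation}\label{key}
\frac{1-\Re\omega}{t^2}+\Re\big(\omega\wh\psi(t)\big)+\wh M(t)\geq\frac{|1-t^2\wh\psi(t)|-\Re\big(\omega(1-t^2\wh\psi(t))\big)}{t^2}\geq0.
\end{equation}
Let $\Psi(x)=\frac12(\psi(x-T)+\psi(-x-T))$, so that $\wh\Psi(t)=\Re(e^{iTt}\wh\psi(t))$, and define
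\[
F=F_0+\Psi-M,\qquad H=H_0+\Psi+M.
\]
Part (b) follows from \eqref{transforms} and \eqref{key} with $\omega=e^{iTt}$.

For (a), let $\tau'=h^2/\sqrt{2h^2-\tau^2}$. If $|t|\geq\tau'$ then $t^2(t^2-\tau^2)\geq(t^2-h^2)^2$, so \eqref{key} with $\omega=-e^{iTt}$ gives $\wh F(t)\leq0$. Both $\tau$ and $\tau'$ are $h+O(T^{-2})$. Hence for $\tau\leq|t|\leq\tau'$ we have $e^{iTt}=-1+o(1)$ and $\wh{F_0}(t)\leq0$, so that $\wh F(t)\leq m(0)-\wh M(0)+o(1)<0$. Finally, $\tau^2-h^2\ll T^{-3}$ gives
\[
\wh F(t)=\frac{1+\cos Tt}{h^2-t^2}+O(T),
\]
and the main term is at most $2/h^2$ because $\cos(Tt/2)\leq1-t^2/h^2$ for $|t|\leq h$.

The first claim in (c) is clear from \eqref{transforms}. For the second, note that $2G(T+u)\to u_-+\psi(u)$ locally uniformly as $T\to\infty$. Moreover $G(T+u)\ll1+|u|$, and $G(T+u)=0$ once $u$ exceeds a constant. Apply the prime number theorem in the range $\log n\geq T-U$, where $U$ is large and fixed. By Chebyshev's bound the remaining $n$ contribute $O(Ue^{-U/2}e^{T/2})$. Now let $U\to\infty$.
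\end{proof}

\section{Estimates for individual Dirichlet \texorpdfstring{$L$}{L}-functions: Proofs of Theorems~\ref{thm lowest} and \ref{thm order}}

Fix $\epsilon>0$, choose $\psi\in C_c^\infty(\R)$ with $1+\log A(\psi)+B(\psi)\leq C_*+\epsilon$, and put
\[
T=2\log\log q-2\log A(\psi).
\]
By Lemma~\ref{lemma test}(c), the prime sum in \eqref{explicit} is at most $(1+o(1))\log q$ in absolute value, for both $F$ and $H$.

\subsection{Bounding \texorpdfstring{$|\gamma_\chi|$}{the lowest zero}: Proof of Theorem~\ref{thm lowest}}
Let $C>C_*$ and take $c=C-\epsilon-\log A(\psi)$. Then for large $q$,
\[
\tau=\frac\pi{2(\log\log q-C+\epsilon)}\leq\frac\pi{2\log\log q}+\frac{\pi C}{2(\log\log q)^2}.
\]
By \eqref{explicit} and Lemma~\ref{lemma test}(a), uniformly for $|t_0|\leq1$,
\begin{equation}\label{count}
\begin{split}
\Big(\frac{2T^2}{\pi^2}+O(T)\Big)\,\#\{\gamma:|\gamma-t_0|<\tau\}&\geq\big(c-B(\psi)-3\epsilon-1+o(1)\big)\log q\\
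&\geq(C-C_*-5\epsilon+o(1))\log q.
\end{split}
\end{equation}
Take $t_0=0$. As $\epsilon$ is arbitrary, this proves the second assertion of the theorem, which implies the first.

\subsection{Bounding \texorpdfstring{$n_\chi$ and $|\wt{\gamma_\chi}|$}{the other quantities}: Proof of Theorem~\ref{thm order}}
Apply \eqref{explicit} to $H$ with $t_0=0$, and keep only the zeros with $\gamma=0$. Lemma~\ref{lemma test}(b) gives
\[
n_\chi\big(T^2/2+O(1)\big)\leq\big(T/2+B(\psi)+1+3\epsilon+o(1)\big)\log q.
\]
Inserting the value of $T$, we obtain
\[
n_\chi\leq\frac{\log q}{2\log\log q}+\frac{(C_*+4\epsilon+o(1))\log q}{2(\log\log q)^2}.
\]
If $5\epsilon<C-C_*$, then \eqref{count} with $t_0=\tau$ produces a zero with $0<\gamma<2\tau$. Letting $C\to C_*$ gives the bound for $|\wt{\gamma_\chi}|$.

\begin{remark}\label{rem function field}
The leading constant in Theorem~\ref{thm lowest} cannot be reduced over function fields, as a classical family of maximal curves shows. Let $p$ be an odd prime, $P=p^d$ and $D=X^P+X\in\mathbb F_p[X]$. The polynomial $D$ maps $\mathbb F_{P^2}$ into $\mathbb F_P$ and has $P$ roots there. So the curve $Y^2=D(X)$, of genus $(P-1)/2$, has $P^2+1+(P-1)P$ points over $\mathbb F_{P^2}$. This forces $P^{2i\gamma}=-1$ for each Frobenius eigenvalue $p^{1/2+i\gamma}$. With $|D|=p^P$, every zero of the associated quadratic $L$-function therefore has $|\gamma|\geq\pi/(2\log P)\geq\pi/(2\log\log|D|)$.
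\end{remark}

\section{The limit of the positivity technique: Proof of Theorem~\ref{thm limit}}

\subsection{A lemma}
We first solve the problem dual to \eqref{def C} and express the solution as a bounded holomorphic function.

\begin{lemma}\label{lemma dual}
Let $C<C_*$. There are real numbers $K>0$ and $\kappa<K-2C$, and a real function $\beta$ on $(0,\infty)$ with $|\beta(x)|\leq e^{(x-K)/2}$, with the following property. The Laplace transform $g(z)=\int_0^\infty\beta(x)e^{-zx}\md x$ extends holomorphically to $\Re z>0$, where
\[
|g(z)|<1,\qquad g(z)\ll(1+|z|)^{-2},\qquad g(y)=1-\kappa y+o(y)\quad(y\to0^+).
\]
\end{lemma}

\begin{proof}
Consider the real Banach space of pairs $(\psi,\varphi)$, where $\psi\in L^1(e^{u/2}\md u)$ is real and $\varphi\in L^1(\R)$ satisfies $\varphi(-t)=\ov{\varphi(t)}$. The functional
\[
J(\psi,\varphi)=A(\psi)+\frac1{2\pi}\int_\R\frac{|1-t^2\varphi(t)|-1}{t^2}\md t
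\]
is convex and Lipschitz. Since $A\geq1+\log A$, we have $J\geq C_*$ on the subspace $\{(\psi,\wh\psi):\psi\in C_c^\infty\}$. By the Hahn--Banach theorem there is a continuous linear functional $\ell(\psi,\varphi)=\int\psi b-\frac1{2\pi}\int\varphi\ov f$ that vanishes on this subspace and satisfies $C_*+\ell\leq J$. The first property says that $f=\wh b$. The second, applied to large multiples of a pair, gives
\begin{equation}\label{constraints}
|b(u)|\leq e^{u/2},\qquad|\wh b(t)|\leq1
\end{equation}
almost everywhere. Applied to $\psi=-u_-$ and $\varphi=t^{-2}\one_{|t|>\epsilon}$ with $\epsilon\to0$, it gives $V(b)\geq C_*$.

Next we make $b$ vanish far to the left. Let $e_K=-b\one_{u<-K}+(\lambda_0+\lambda_1u)\one_{[0,1]}$, with $\lambda_0,\lambda_1$ chosen so that $\int e_K=\int ue_K=0$. As $K\to\infty$ we have $\lambda_0,\lambda_1\to0$ and $|\wh{e_K}(t)|\leq o(1)\min(1,t^2)$. Put
\[
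b_1=(1-2\epsilon)(b+e_K)+\epsilon\one_{[0,2]}.
\]
Since $1-|\sin t/t|\gg\min(1,t^2)$, the function $b_1$ satisfies \eqref{constraints} when $K$ is large in terms of $\epsilon$. It is supported on $[-K,\infty)$, and $V(b_1)=(1-2\epsilon)V(b)-\epsilon+o(1)$. Fix $\epsilon$ and $K$ so that also $V(b_1)>C$.

Let $g_0(z)=\int_0^\infty b_1(x-K)e^{-zx}\md x$. For $y>\frac12$, apply \eqref{pairing} to $\psi(u)=e^{-y|u+K|-is(u+K)}$. This expresses $g_0(y+is)$ as the Poisson integral of $e^{-iKt}\ov{\wh{b_1}(t)}$. That integral is harmonic for $y>0$ and holomorphic for $y>\frac12$, hence holomorphic for $y>0$. So $g_0$ extends to $\Re z>0$ with $|g_0|\leq1$. Similarly $\psi(u)=e^{-y|u|}$ gives
\[
e^{Ky}g_0(y)-2\int_{-K}^0b_1(u)\sinh(y|u|)\md u=1-\frac y\pi\int_\R\frac{1-\Re\wh{b_1}(t)}{y^2+t^2}\md t,
\]
first for $y>\frac12$ and then, by analytic continuation, for $y>0$. Therefore $e^{Ky}g_0(y)=1+2V(b_1)y+o(y)$.

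Finally take $g(z)=g_0(z)(1+\epsilon'z)^{-2}$ with $0<\epsilon'<V(b_1)-C$. This convolves $b_1(x-K)$ with a probability density on $(0,\infty)$, which preserves the bound $e^{(x-K)/2}$. We obtain $\kappa=K-2V(b_1)+2\epsilon'<K-2C$.
\end{proof}

\subsection{A measure with a gap: Proof of Theorem~\ref{thm limit}}
We use two standard facts. First, let $R$ be holomorphic with $\Re R\geq0$ on $\Re z>0$, real on the positive axis, and bounded on $[1,\infty)$. By Herglotz's theorem,
\begin{equation}\label{Herglotz}
R(z)=\frac1\pi\int_\R\frac z{z^2+t^2}\md\sigma(t)
\end{equation}
for an even positive measure $\sigma$. This measure vanishes on any open interval of $t$ on which $\Re R$ extends continuously to $z=it$ with the value $0$. Second, a holomorphic function that is $O(\lambda|z|^{-2})$ on $\Re z\geq\frac12$ is the Laplace transform of a function that is $O(\lambda e^{x/2})$.

Take $g$ from Lemma~\ref{lemma dual}; implied constants may depend on $g$ and $K$. Apply \eqref{Herglotz} to $R=(1-g)/(1+g)$. Dividing by $z$ and letting $z\to0^+$ gives $\frac1\pi\int t^{-2}\md\sigma=\kappa/2$. Let $\epsilon>0$ be small, with $2\epsilon<K-2C-\kappa$. Write $R=R_1+S$, where $S$ is the contribution of $|t|<\epsilon$ to \eqref{Herglotz}. This range has $\sigma$-measure $O(\epsilon^2)$. So $S$ is the Laplace transform of a function that is $O(\epsilon^2)$, and $S(z)\ll\epsilon^2/|z|$ on $\Re z\geq\frac12$.

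The function $g_1=(1-R_1)/(1+R_1)$ satisfies $|g_1|\leq1$ and $g_1-g=\frac12S(1+g)(1+g_1)$. On $\Re z\geq\frac12$ we deduce that $g_1\ll1/|z|$, and then that $g_1=g+\frac12S+O(\epsilon^2|z|^{-2})$. Now put
\[
\Delta=2\log\mc L-K+\epsilon,\qquad\omega(z)=e^{-\Delta z}g_1(z),\qquad P=\frac{1-\omega}{1+\omega}.
\]
On $\Re z\geq\frac12$ we have $P=1-2\omega+O(e^{-\Delta}|z|^{-2})$. Hence $P-1$ is the Laplace transform of a function $a$ with
\begin{equation}\label{a bound}
|a(x)|\leq2e^{(x-K-\Delta)/2}\big(1+O(\epsilon^2+e^{-\Delta/2})\big)\leq2e^{x/2}/\mc L,
\end{equation}
provided that $\epsilon$ is fixed and small and $\mc L$ is large.

Let $\mu$ be the measure representing $P$ as in \eqref{Herglotz}, and let $\tau=\frac\pi2(\log\mc L-C)^{-1}$. The function $R_1$ is holomorphic for $|z|<\epsilon$. For real $|s|\leq\tau$, the value $R_1(is)$ is purely imaginary, of modulus at most $\frac12\kappa|s|/(1-s^2/\epsilon^2)$. Thus $\omega(is)=e^{-i\vartheta}$ with $\vartheta$ real and
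\[
|\vartheta|\leq(\Delta+\kappa+o(1))\tau\leq(2\log\mc L-2C-\epsilon+o(1))\tau<\pi .
\]
So $P$ is holomorphic and purely imaginary on $[-i\tau,i\tau]$, and $\mu$ vanishes on $(-\tau,\tau)$.

It remains to check that every admissible $F$ satisfies
\begin{equation}\label{model}
\frac1{2\pi}\int_\R\wh F\md\mu=F(0)+\int_0^\infty F(x)a(x)\md x.
\end{equation}
For $e^{-z|x|}$ with $\Re z=1$ in place of $F$, both sides equal $P(z)$. In general
\[
F(x)=\frac1{2\pi i}\int_{(1)}\wh F(-iz)e^{-z|x|}\md z,\qquad\wh F(-iz)\ll|z|^{-2}.
\]
Since $P$ is bounded on $\Re z=1$, we have $\mu([t,t+1])\ll1$, and so $\int|z|\,|z^2+t^2|^{-1}\md\mu(t)\ll\log(2+|z|)$. Fubini's theorem now gives \eqref{model}. If $\wh F\leq0$ outside $(-\tau,\tau)$, the left side of \eqref{model} is at most $0$, and the theorem follows from \eqref{a bound}.

\section{Estimates for almost all moduli: Proof of Theorem~\ref{thm almost all}}

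In this section $Q$ is large, $o(1)$ refers to $Q\to\infty$, and
\[
\theta=\frac1{1980},\qquad\mc L=\log Q,\qquad T=\frac{\log\mc L}{1/2-\theta},\qquad x=e^T .
\]
Thus $\mc L=x^{1/2-\theta}$. Sums over $p$ run over the primes $p\leq x$. Put
\[
Z=\sum_pp^{-1/2},\qquad w_p=\frac{p^{-1/2}}Z,\qquad\delta=\frac{\mc L}{T^3Z}=x^{-\theta+o(1)}.
\]
Given complex numbers $|a_p|\leq1$, we call a character $\chi$ \emph{biased} for $(a_p)$ if $\Re\sum_pw_pa_p\chi(p)\geq\delta$. The theorem rests on the following large values estimate.

\begin{proposition}\label{prop}
Assume GRH. There is an $\eta>0$ such that, for all large $Q$ and all choices of $|a_p|\leq1$, at most $Q^{1-\eta}$ moduli in $(Q,2Q]$ have a primitive character that is biased for $(a_p)$.
\end{proposition}

\subsection{Lemmas}
Let $Q\leq N\leq Q^4$, $k=\lfloor\log N/T\rfloor$ and $|c_p|\leq1$. For every character $\xi$,
\begin{equation}\label{power}
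\Big(\sum_pw_pc_p\xi(p)\Big)^k=\sum_{n\leq N}\nu_n\xi(n),\qquad\sum_n|\nu_n|\leq1,
\end{equation}
where $\nu_n$ does not depend on $\xi$. If a product of $2k$ primes is a square, its factors can be matched in equal pairs, and there are at most $(2k)^k$ matchings. Since $2k\leq\mc L$ and $\sum_pw_p^2=x^{-1+o(1)}$,
\begin{equation}\label{l2}
\sum_n|\nu_n|^2\leq\sum_{mn=\square}|\nu_m\nu_n|\leq\Big(2k\sum_pw_p^2\Big)^k\leq N^{-1/2-\theta+o(1)}.
\end{equation}

\begin{lemma}\label{lemma real}
At most $Q^{1/2+\theta+o(1)}$ real primitive characters of conductor at most $2Q$ are biased for a given $(a_p)$.
\end{lemma}

\begin{proof}
Heath-Brown \cite[Corollary 2]{HB} proved that, for arbitrary complex $\nu_n$,
\[
\sum_\xi\Big|\sum_{n\leq N}\nu_n\xi(n)\Big|^2\ll_\epsilon(QN)^\epsilon(Q+N)\sum_{mn=\square}|\nu_m\nu_n|,
\]
where $\xi$ runs over the real primitive characters of conductor at most $2Q$. Take $N=Q$ and $c_p=a_p$ in \eqref{power}. The right side is at most $Q^{1/2-\theta+o(1)}$ by \eqref{l2}, while each biased $\xi$ contributes at least $\delta^{2k}=Q^{-2\theta+o(1)}$.
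\end{proof}

The next lemma is an energy increment argument, as in the weak regularity lemma of Frieze and Kannan \cite{FK}.

\begin{lemma}\label{lemma regular}
Let $\mc X$ be a finite non-empty set of characters that are biased for $(a_p)$. There are a subset $\mc Y$ with $|\mc Y|\geq Q^{-o(1)}|\mc X|$ and numbers $|c_p|=1$ such that at least half of the pairs $(\chi,\chi')\in\mc Y^2$ satisfy both
\begin{equation}\label{both}
\Big|\sum_pw_pc_p\chi(p)\chi'(p)\Big|\geq\frac{\delta^2}2\qquad\text{and}\qquad\Big|\sum_pw_p\chi(p)\ov{\chi'(p)}\Big|\geq\frac{\delta^2}2 .
\end{equation}
\end{lemma}

\begin{proof}
View characters as vectors of norm at most $1$ for the inner product $\langle f,f'\rangle=\sum_pw_pf(p)\ov{f'(p)}$. Let $g_{\mc Z}$ denote the mean of a non-empty subset $\mc Z\subset\mc X$. By the bias, $\|g_{\mc Z}\|\geq\delta$. Put $\lambda=(\delta^2/64)^2$, choose $\mc Y$ to maximize $\|g_{\mc Y}\|^2+\lambda\log|\mc Y|$, and write $g=g_{\mc Y}$. Then $\log(|\mc X|/|\mc Y|)\leq1/\lambda=o(\mc L)$.

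Split $\mc Y$ into non-empty parts $\mc Z_1,\mc Z_2$ of relative sizes $s_1,s_2$. By maximality,
\[
\sum_js_j\|g_{\mc Z_j}-g\|^2=\sum_js_j\big(\|g_{\mc Z_j}\|^2-\|g\|^2\big)\leq\lambda\sum_js_j\log\frac1{s_j}\leq\lambda .
\]
Hence $\|\sum_{\chi\in\mc Z}(\chi-g)\|\leq\sqrt\lambda\,|\mc Y|$ for every $\mc Z\subset\mc Y$. Splitting according to the signs of the real and imaginary parts, we find that for every $\|f\|\leq1$ the mean of $|\langle\chi-g,f\rangle|$ over $\chi\in\mc Y$ is at most $4\sqrt\lambda$.

Choose $c_p$ with $c_pg(p)^2=|g(p)|^2$. In either sum in \eqref{both}, replace first $\chi$ and then $\chi'$ by $g$. The sum becomes $\|g\|^2\geq\delta^2$, and the mean absolute change over $\mc Y^2$ is at most $8\sqrt\lambda=\delta^2/8$. By Markov's inequality, each condition in \eqref{both} fails for at most a quarter of the pairs.
\end{proof}

Now let $\mc A,\mc B$ be sets of positive integers at most $2Q$. For each $q\in\mc A$ let $\alpha_q$ be a primitive character modulo $q$, and for each $r\in\mc B$ let $\beta_r$ be one modulo $r$. A \emph{kernel} is a function $\phi$ on $\mc A\times\mc B$ with $|\phi|\leq1$ that vanishes unless $(q,r)=1$. We measure kernels by the cut norm
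\[
\|\phi\|_\square=Q^{-2}\sup_{|u_q|,|v_r|\leq1}\Big|\sum_{q,r}\phi(q,r)u_qv_r\Big|.
\]
Products of kernels are taken pointwise.

\begin{lemma}\label{lemma Poisson}
Let $E(q,r)=\alpha_q(r)\beta_r(q)$. For every kernel $\phi$ and every $1\leq N\leq Q^4$,
\[
\sum_{n\leq N}\Big|Q^{-2}\sum_{q,r}\phi(q,r)\alpha_q(n)\beta_r(n)\Big|^2\leq Q^{o(1)}\big(NQ^{-2}+Q^2\|\phi E\|_\square\big).
\]
\end{lemma}

\begin{proof}
Insert the weight $W(n)=\big(\sin\frac{\pi n}{2N}\big/\frac{\pi n}{2N}\big)^2$, which is $\gg1$ for $|n|\leq N$. Extend the sum to all $n\in\mathbb Z$ and expand the square. Fix a coprime pair $(q',r')$, and let $\omega=\alpha_{q'}\beta_{r'}$, a primitive character modulo $\ell=q'r'$. There are at most $4Q^2$ such pairs, so it suffices to prove that
\begin{equation}\label{goal}
\Big|\sum_{q,r}\phi(q,r)\sum_{n\in\mathbb Z}W(n)\xi(n)\Big|\leq Q^{o(1)}\big(N+Q^4\|\phi E\|_\square\big),\qquad\xi=\alpha_q\beta_r\ov\omega .
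\end{equation}
The character $\xi$ has modulus $c=[qr,\ell]\leq16Q^4$. By Poisson summation,
\[
\sum_nW(n)\xi(n)=\frac{2N}c\sum_{m\in\mathbb Z}G(\xi,m)\Big(1-\frac{2N|m|}c\Big)_+,\qquad G(\xi,m)=\sum_{a\bmod c}\xi(a)e^{2\pi iam/c}.
\]
The term $m=0$ vanishes unless the primitive characters $\alpha_q\beta_r$ and $\omega$ coincide. In that case $qr=\ell$, so these terms contribute at most $NQ^{o(1)}$ to \eqref{goal}.

For $m\neq0$ we separate the variables $q$ and $r$. Write $q=q_0q_1$ and $r=r_0r_1$, where every prime factor of $q_0r_0$ divides $\ell$ and $(q_1r_1,\ell)=1$. For each $\epsilon>0$, the number of possible $q_0$ or $r_0$ is at most $(2Q)^\epsilon\prod_{p\mid\ell}(1-p^{-\epsilon})^{-1}\ll_\epsilon Q^{2\epsilon}$. So we may fix $q_0$ and $r_0$, which are coprime.

Factor $\ell=\ell_1\ell_2$, where $\ell_1$ is the largest divisor of $\ell$ composed of primes dividing $q_0$, and factor $\omega=\omega_1\omega_2$ accordingly. The characters $\xi_1=\alpha_q\ov{\omega_1}$ and $\xi_2=\beta_r\ov{\omega_2}$ have the coprime moduli
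\[
c_1=[q,\ell_1]=qh_1,\qquad c_2=[r,\ell_2]=rh_2,
\]
where $h_1=[q_0,\ell_1]/q_0$ and $h_2=[r_0,\ell_2]/r_0$ are fixed. We have $c=c_1c_2$, and the Chinese remainder theorem gives
\[
G(\xi,m)=\xi_1(rh_2)\,\xi_2(qh_1)\,G(\xi_1,m)\,G(\xi_2,m).
\]

Here $|G(\xi_j,m)|$ depends on $m$ only through $d=(m,c_j)$. By Parseval's identity, therefore, $|G(\xi_j,m)|^2\leq c_j\varphi(c_j)/\varphi(c_j/d)\leq c_jd$. Moreover $G(\xi_1,m)=0$ unless $(m,q_1)=1$, because the component of $\xi_1$ modulo $q_1$ is primitive. The same holds for $\xi_2$ and $r_1$. With $c_0=[q_0r_0,\ell]$, it follows that
\[
G(\xi,m)=\sqrt{c\,(m,c_0)}\;E(q,r)\,u_qv_r,
\]
where $|u_q|,|v_r|\leq1$, the number $u_q$ is independent of $r$, and $v_r$ is independent of $q$. The remaining weight is separated by Mellin inversion:
\[
\frac{2N}{\sqrt c}\Big(1-\frac{2N|m|}c\Big)_+=\sqrt{\frac{2N}{|m|}}\cdot\frac1{2\pi}\int_\R\Big(\frac{qrh_1h_2}{2N|m|}\Big)^{it}\frac{\md t}{(\frac12+it)(\frac32+it)}.
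\]
The integral converges absolutely. Hence, for fixed $q_0$ and $r_0$, the terms $m\neq0$ contribute
\[
\ll Q^2\|\phi E\|_\square\sum_{1\leq m\leq8Q^4/N}\sqrt{\frac{N\,(m,c_0)}m}\ll Q^4\|\phi E\|_\square\sum_{d\mid c_0}1 .
\]
This proves \eqref{goal}.
\end{proof}

\subsection{Large values of prime sums: Proof of Proposition~\ref{prop}}
Suppose that the proposition is false. Then along a sequence $Q\to\infty$ there are coefficients $(a_p)$ and a set $\mc X$ of $Q^{1-o(1)}$ biased primitive characters with distinct conductors in $(Q,2Q]$. Let $\mc Y$ be given by Lemma~\ref{lemma regular}.

\emph{Removing common factors.} Given two conductors, let $d$ and $d'$ be their largest divisors composed of primes that divide both. Then $d$ and $d'$ have the same prime factors. The sum of $(dd')^{-3/4}$ over all pairs with this property converges, so $dd'>K$ for only $O(Q^2K^{-1/4})$ pairs of conductors. With a suitable $K=Q^{o(1)}$, at least a quarter of the pairs in $\mc Y^2$ satisfy both \eqref{both} and $dd'\leq K$. At the cost of a factor $K^3$, we may fix $d$ and $d'$, as well as the components $\chi_*$ and $\chi_*'$ of the two characters to these moduli.

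Write the characters that remain as $\chi=\chi_*\alpha_q$ with $q\in\mc A$, and $\chi'=\chi'_*\beta_r$ with $r\in\mc B$. Here $\alpha_q$ and $\beta_r$ are primitive modulo $q$ and $r$, and each $\alpha_q$ is biased for $(a_p\chi_*(p))$. Put $\beta_r^+=\beta_r$ and $\beta_r^-=\ov{\beta_r}$. Absorbing $\chi_*$ and $\chi_*'$ into the coefficients, we obtain numbers $|c_p^\pm|\leq1$ such that, for $Q^{2-o(1)}$ coprime pairs $(q,r)$,
\begin{equation}\label{good}
\Big|\sum_pw_pc_p^\pm\alpha_q(p)\beta_r^\pm(p)\Big|\geq\frac{\delta^2}2\qquad\text{for both signs.}
\end{equation}
Let $N_+=Q^{15/4}$, $N_-=Q^{63/16}$ and $k_\pm=\lfloor\log N_\pm/T\rfloor$. Define the kernels
\[
D_\pm(q,r)=\one_{(q,r)=1}\Big(\sum_pw_pc_p^\pm\alpha_q(p)\beta_r^\pm(p)\Big)^{k_\pm},\qquad E_\pm(q,r)=\alpha_q(r)\beta_r^\pm(q).
\]
We shall bound $\|D_+D_-\|_\square$ from below and from above.

\emph{The lower bound.} By \eqref{power}, on coprime pairs $\ov{D_+D_-}$ is a linear combination of products $u_qv_r$ with $|u_q|,|v_r|\leq1$, and the absolute values of the coefficients have sum at most $1$. Together with \eqref{good}, this gives
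\begin{equation}\label{lower}
\|D_+D_-\|_\square\geq Q^{-2}\sum_{q,r}|D_+D_-|^2\geq Q^{-o(1)}(N_+N_-)^{-4\theta}=Q^{-123\theta/4-o(1)}.
\end{equation}

\emph{Cancellation in $E_+E_-$.} We have $E_+E_-(q,r)=\alpha_q(r)^2$. By the Cauchy--Schwarz inequality in $r$,
\begin{equation}\label{CS}
\|E_+E_-\|_\square^2\ll Q^{-3}\sum_{q,q'\in\mc A}\Big|\sum_{r\leq2Q}\alpha_q^2\,\ov{\alpha_{q'}^2}(r)\Big|.
\end{equation}
If the character $\alpha_q^2\ov{\alpha_{q'}^2}$ is non-principal, the inner sum is at most $Q^{1/2+o(1)}$ in absolute value. This is a standard consequence of the Lindel\"of bound, which GRH implies \cite[Corollary 5.20]{IK}.

Now fix $q'$ and count the $q$ for which this character is principal. Factor $\alpha_q=\alpha'\alpha''$, where $\alpha'$ collects the components at the primes dividing $q'$. Each of these components has a prescribed square, which leaves at most four choices for it. So there are $Q^{o(1)}$ possibilities for $\alpha'$. The primitive character $\alpha''$ is real, and it is biased for $(a_p\chi_*(p)\alpha'(p))$. By Lemma~\ref{lemma real} there are at most $Q^{1/2+\theta+o(1)}$ such $q$. Thus \eqref{CS} yields
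\begin{equation}\label{EE}
\|E_+E_-\|_\square\leq Q^{-1/4+\theta/2+o(1)}.
\end{equation}

\emph{The upper bound.} Let $\phi$ be any kernel. Expand $D_\pm$ by \eqref{power} and apply the Cauchy--Schwarz inequality in $n$. Then use \eqref{l2}, and Lemma~\ref{lemma Poisson} for the kernel $\phi(q,r)u_qv_r$ and the characters $\alpha_q,\beta_r^\pm$. The result is
\begin{equation}\label{exchange}
\|\phi D_\pm\|_\square^2\leq Q^{o(1)}N_\pm^{-1/2-\theta}\big(N_\pm Q^{-2}+Q^2\|\phi E_\pm\|_\square\big).
\end{equation}
First take the plus sign and $\phi=E_-$. By \eqref{EE},
\[
\|E_-D_+\|_\square^2\leq Q^{-15/8-15\theta/4}\,Q^{7/4+\theta/2+o(1)}\leq Q^{-1/8+o(1)}.
\]
Then take the minus sign and $\phi=D_+$ in \eqref{exchange}:
\[
\|D_+D_-\|_\square^2\leq Q^{-63/32}\,Q^{31/16+o(1)}=Q^{-1/32+o(1)}.
\]
Comparing with \eqref{lower}, we get $123\theta/4\geq1/64$, that is, $\theta\geq1/1968$. This contradicts $\theta=1/1980$ and proves the proposition.

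\subsection{Low-lying zeros: Proof of Theorem~\ref{thm almost all}}
Let $\chi$ be primitive of conductor $q\in(Q,2Q]$. We use the functions $F_0$ and $H_0$ from \eqref{transforms}, with the present value of $T$ and with $c=1$, so that $\tau=\pi/(T-2)$. Both are supported on $[-T,T]$ and are $O(T)$. Hence the proper prime powers contribute $O(T^2)$ to \eqref{explicit}.

Let $t_0\in\{0,\tau\}$, and suppose that $L(s,\chi)$ has no zero with $|\gamma-t_0|<\tau$. Then \eqref{explicit} applied to $F_0$ gives
\[
2\Re\sum_p\frac{\chi(p)}{\sqrt p}\,p^{-it_0}F_0(\log p)\log p\geq(1-o(1))\mc L .
\]
So $\chi$ is biased for $a_p=p^{-it_0}F_0(\log p)(\log p)/T^2$. These coefficients have modulus at most $1$, and they depend only on $Q$ and $t_0$.

Similarly, unless $\chi$ is biased for $a_p=-H_0(\log p)(\log p)/T^2$, formula \eqref{explicit} applied to $H_0$ gives $n_\chi T^2/2\leq T\mc L/2+O(\mc L)$.

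Apply Proposition~\ref{prop} to these three sequences. For all but $3Q^{1-\eta}$ moduli $q\in(Q,2Q]$, every primitive character modulo $q$ then satisfies
\[
|\gamma_\chi|<\frac\pi{T-2},\qquad|\wt{\gamma_\chi}|<\frac{2\pi}{T-2},\qquad n_\chi\leq(1+o(1))\frac{\log q}T .
\]
Since $1/T=(\frac12-\theta+o(1))/\log\log q$ and $\frac12-\theta<\varkappa$, the theorem follows by summing over dyadic values of $Q$.

\end{document}
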